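\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\KI}{K\tilde\times I}
\newcommand{\wM}{\widehat M}
\newcommand{\wH}{\widehat H}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Decidability of conjugacy for end-periodic maps]{Compactified mapping tori and decidability of conjugacy for end-periodic maps and surface Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that compares the compactified mapping tori of two end-periodic homeomorphisms together with their fibration classes. It follows that conjugacy of end-periodic mapping classes is decidable, and that every surface Houghton group has solvable conjugacy problem.
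\end{abstract}

\maketitle

\section{Introduction}

Hemion \cite{Hem} showed that one can decide whether two homeomorphisms of a compact surface are conjugate up to isotopy. This article extends his theorem in two directions to surfaces of infinite genus. The first concerns \emph{end-periodic} homeomorphisms, the monodromies of depth one foliations of 3-manifolds. The second concerns the \emph{surface Houghton groups} of \cite{ABKL,ADL}, which contain every end-periodic mapping class up to conjugacy.

Handel and Miller developed a Nielsen--Thurston theory for end-periodic maps \cite{CCF}, but we know of no earlier algorithm for their conjugacy. The conjugacy problem for the classical Houghton groups was solved by Antol\'in, Burillo and Martino \cite{ABM}, and for the groups commensurable to them by Cox \cite{Cox}. For surface Houghton groups it has, to our knowledge, been open.

An end-periodic map $f$ has a compactified mapping torus $M_f$, which is a Haken manifold. Recognizing this manifold is not enough, because one manifold can carry infinitely many depth one foliations \cite{CC99}. We have to follow the fibration class $\xi_f\in H^1(M_f)$ as well. If $f$ is strongly irreducible, then $M_f$ is acylindrical \cite{FKLL} and this is a finite check. In general the mapping class group of $M_f$ is infinite, and it may contain mapping class groups of surfaces. Our main technical result handles the general case (see Theorem~\ref{thm:key} for the precise statement).

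\begin{theorem}\label{thm:intro-key}
Given end-periodic maps $f$ and $f'$, one can decide whether some homeomorphism $M_f\to M_{f'}$ matches $\xi_f$ with $\xi_{f'}$. The homeomorphism may be left free on the boundary, or it may be prescribed there up to isotopy.
\end{theorem}

The free version gives the following.

\begin{theorem}\label{thm:ep}
Let $L$ and $L'$ be oriented surfaces without boundary and with finitely many ends, all accumulated by genus. There is an algorithm which, given end-periodic homeomorphisms $f$ of $L$ and $f'$ of $L'$, decides whether $hfh^{-1}$ is isotopic to $f'$ for some orientation-preserving homeomorphism $h\colon L\to L'$.
\end{theorem}

An element of a surface Houghton group need not be end-periodic, since it may have finite order near some of the ends. We cut off such ends, prove a cancellation result which bounds the depth of the cut, and apply the prescribed version.

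\begin{theorem}\label{thm:houghton}
Every surface Houghton group $B(g,\ell,r)$ has solvable conjugacy problem, and so does its pure subgroup. The algorithm is uniform in $g$, $\ell$ and $r$.
\end{theorem}

To prove Theorem~\ref{thm:intro-key} we cut $M_f$ into blocks and show that the infinitely many ways of twisting them are controlled by finitely many linear systems over $\Z$. Reductions of this kind were used by Dahmani \cite{Dah} for automorphisms of free groups, and by Rafi, Selinger and Yampolsky \cite{RSY} for Thurston maps. We make no claim about running times.

\section{Background}

Surfaces and 3-manifolds are oriented, and cohomology has integer coefficients. Compact manifolds and the maps between them are PL, and are given by triangulations. A PL homeomorphism or homotopy that is known to exist can be found by enumeration.

\subsection{End-periodic maps}
Let $L$ be a connected, non-closed surface of positive genus with compact boundary and finitely many ends, each accumulated by genus. The boundary or the set of ends may be empty. The group $\pi_1L$ is free.

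\begin{definition}
An orientation-preserving homeomorphism $f$ of $L$ is \emph{end-periodic} if there is $m>0$ such that every end has a neighborhood $W$ of one of two kinds. Either $f^m(W)\subset W$ and the sets $f^{jm}(W)$, $j\ge0$, form a neighborhood basis of the end, which is then \emph{attracting}; or the same holds for $f^{-1}$, and the end is \emph{repelling}.
\end{definition}

Let $U_+$ be the set of points whose forward orbit escapes to the attracting ends, and $U_-$ the set of points whose backward orbit escapes to the repelling ends. We use the following facts from \cite{Fen} and \cite[Sections 2.2 and 3]{FKLL}. The second reference assumes $\partial L=\emptyset$; this plays no role, since $\partial L$ is compact, invariant and disjoint from $U_\pm$.

The group $\langle f\rangle$ acts freely, properly and cocompactly on $U_\pm$. The components of $U_+$ correspond to the attracting ends. If such an end $e$ has period $p$, then it has arbitrarily small closed \emph{nesting} neighborhoods $W_e$, each bounded by one curve, with $f^p(W_e)\subset\operatorname{int}W_e$. The corresponding component of $U_+$ is $U_e=\bigcup_j f^{-jp}(W_e)$. The same holds for repelling ends, with $f^{-1}$ in place of $f$.

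These maps have finite descriptions. Lift triangulations of $U_\pm/\langle f\rangle$ to neighborhoods of the ends and extend them over $L$. After a compactly supported isotopy, $f$ is PL. Choose small disjoint neighborhoods $W_\pm$ of the attracting and repelling ends with $f^{\pm1}(W_\pm)\subset W_\pm$, and put
\[
Y=L-\operatorname{int}(W_+\cup W_-),\qquad Z=Y\cup f(Y).
\]
Then $L$ is the quotient of $Z\times\Z$ by $(y,j+1)\sim(f(y),j)$ for $y\in Y$, and $f$ is the shift. The compact surface $Z$ and the embedding $f|_Y$ are the input to our algorithms.

\subsection{Compactified mapping tori}
Set
\[
\wM_f=(L\times\R)\cup(U_+\times\{+\infty\})\cup(U_-\times\{-\infty\}),
\qquad \tau(x,t)=(f(x),t-1).
\]
The quotient $M_f=\wM_f/\langle\tau\rangle$ is a compact irreducible 3-manifold with incompressible boundary. Its boundary consists of the surfaces $\partial_\pm M_f=U_\pm/\langle f\rangle$, whose components have genus at least two, and one torus for each $f$-orbit of components of $\partial L$. The projection $\pr\colon\wM_f\to L$ is a homotopy equivalence.

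The covering $\wM_f\to M_f$ defines the \emph{fibration class} $\xi_f\colon\pi_1M_f\to\Z$, which is onto and has kernel $\pi_1L$. A homeomorphism $H\colon M_f\to M_{f'}$ satisfies $H^*\xi_{f'}=\xi_f$ exactly when it has a lift $\wH$ with $\wH\tau=\tau'\wH$.

All of this is computable. Choose PL functions $u_\pm\colon U_\pm\to\R$ with $u_\pm\circ f=u_\pm-1$ and with $u_-<u_+$ on $U_+\cap U_-$. The region of $L\times\R$ below the graph of $u_+$ and above the graph of $u_-$ is an equivariant copy of $\wM_f$. Its part with $0\le t\le1$ is a compact polyhedral fundamental domain.

\subsection{Surface Houghton groups}
We follow \cite{ADL}; the groups of \cite{ABKL} are the case $g=0$, $\ell=1$. Fix $g\ge0$ and $\ell,r\ge1$, and a compact surface $Q$ of genus $\ell$ with two parametrized boundary circles. Start with a compact surface of genus $g$ with $r$ boundary circles, and attach an infinite chain of copies of $Q$ to each circle. Call the result $\Sigma$. The copies of $Q$ are its \emph{pieces}; the piece $(i,m)$ is the $m$th one in the $i$th end.

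A map is \emph{rigid} on a piece if it sends it to a piece by the identity of $Q$. The group $B(g,\ell,r)$ consists of the isotopy classes of orientation-preserving homeomorphisms $f$ of $\Sigma$ that are rigid on all but finitely many pieces. For such $f$ there are a permutation $\sigma$ and integers $t_i$ such that $f$ sends $(i,m)$ to $(\sigma(i),m+t_i)$ for all large $m$. These data depend only on the isotopy class. The \emph{pure} subgroup is defined by $\sigma=\mathrm{id}$.

An element is given by its restriction to a compact subsurface outside which it is rigid. For $r\ge2$ the group is finitely generated, and a word in the generators is readily converted to this form.

\section{Homeomorphisms of compactified mapping tori}

Let $f$ and $f'$ be end-periodic maps of $L$ and $L'$. Write $X=M_f$, $\xi=\xi_f$, $X'=M_{f'}$ and $\xi'=\xi_{f'}$. We consider two problems.
\begin{itemize}
\item In the \emph{free problem}, $L$ and $L'$ have no boundary. A homeomorphism $H\colon X\to X'$ is \emph{admissible} if it preserves orientation and $H(\partial_\pm X)=\partial_\pm X'$.
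\item In the \emph{marked problem}, an orientation-preserving homeomorphism $\beta\colon\partial X\to\partial X'$ is part of the input. A homeomorphism $H$ is \emph{admissible} if $H|_{\partial X}$ is isotopic to $\beta$.
\end{itemize}
This section proves the following form of Theorem~\ref{thm:intro-key}.

\begin{theorem}\label{thm:key}
In both problems it is decidable whether there is an admissible homeomorphism $H$ with $H^*\xi'=\xi$.
\end{theorem}

\subsection{Tools from 3-manifold topology}

\begin{theorem}[Haken, Hemion, Matveev]\label{thm:HHM}
Let $N,N'$ be compact irreducible 3-manifolds other than balls. Let $A\subset\partial N$ and $A'\subset\partial N'$ be nonempty compact subsurfaces such that $\partial N-A$ and $\partial N'-A'$ are incompressible. It is decidable whether a given homeomorphism $A\to A'$ extends to a homeomorphism $N\to N'$.
\end{theorem}

This is the recognition theorem for Haken manifolds with boundary pattern \cite[Theorem 6.1.6]{Mat}. For the patterns, take the 1-skeleta of triangulations in which the given map is simplicial, and attach short arcs at corresponding vertices so that different vertices have different valences.

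When a 3-manifold is cut along a surface, we call the resulting components \emph{blocks}. The \emph{frontier} $\fr N$ of a block $N$ is the part of $\partial N$ that comes from the surface. We write $\KI$ for the orientable $I$-bundle over the Klein bottle.

\begin{theorem}[JSJ decomposition]\label{thm:JSJ}
Let $X$ be a compact irreducible 3-manifold with nonempty incompressible boundary, other than $T^2\times I$. It has the following canonical systems $\cA$ of disjoint essential surfaces.
\begin{enumerate}
\item[(a)] If $\partial X$ contains no torus, there is a system of annuli and tori for which each block $N$ is of one of three kinds: a Seifert manifold in which $\fr N$ is a union of fibers; an $I$-bundle over a surface of negative Euler characteristic whose vertical boundary is $\fr N$; or \emph{hyperbolic}, meaning that $N-\fr N$ has a complete finite-volume hyperbolic metric with totally geodesic, possibly empty, boundary.
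\item[(b)] In all cases there is a system of tori for which each block is Seifert or atoroidal. A non-Seifert block bounded by tori has finite-volume hyperbolic interior.
\end{enumerate}
On a torus of $\cA$ between two Seifert blocks, the two fibers have different slopes. The system, the kinds of the blocks and their fibrations are computable. Every homeomorphism between two such manifolds is isotopic to one that matches the systems and preserves the fibers of all Seifert blocks other than copies of $\KI$.
\end{theorem}

See \cite{Joh,NS,Bon} for the topological statements and Thurston's hyperbolization. For the algorithms see \cite[Section 6.4]{Mat} and \cite[Section 2.6]{Bar}.

\begin{theorem}[{\cite{Kup}; see also \cite[Section 8]{Lac}}]\label{thm:hyp}
Given two closed or cusped finite-volume hyperbolic 3-manifolds, one can list the finitely many isotopy classes of homeomorphisms between them.
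\end{theorem}

The same then holds for homeomorphisms $(N,\fr N)\to(N',\fr N')$ of hyperbolic blocks with nonempty geodesic boundary. By Mostow rigidity and Waldhausen's theorem, each isotopy class contains exactly one isometry. Double the two blocks along their geodesic boundaries. The isometries of the doubles that intertwine the two reflections come in pairs, and exactly one member of each pair sends $N$ to $N'$. So Theorem~\ref{thm:hyp} gives the number of classes, and we enumerate homeomorphisms until their doubles account for all the pairs.

We also use three results of Waldhausen \cite[Lemma 1.4.3, Corollary 6.5, Theorem 7.1]{Wal}. The first, due to Nielsen, says that a $\pi_1$-injective map between compact connected surfaces which restricts to a homeomorphism of their nonempty boundaries is homotopic rel boundary to a homeomorphism. The other two concern compact irreducible 3-manifolds with nonempty incompressible boundary. An isomorphism of fundamental groups that respects the peripheral structures is induced by a homeomorphism. An orientation-preserving homeomorphism that is homotopic to the identity is isotopic to it.

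\begin{lemma}\label{lem:unique}
Let $N$ be an atoroidal block in Theorem~\ref{thm:JSJ}(b). Suppose that the union $\partial_1N$ of its boundary components of genus at least two is nonempty. Then a homeomorphism $\psi$ of $N$ that is the identity on $\partial_1N$ is isotopic to the identity.
\end{lemma}

\begin{proof}
Glue to each component of $\partial_1N$ a compact hyperbolic manifold with connected totally geodesic boundary. These caps are acylindrical, so the result $N^+$ is an atoroidal Haken manifold that is not Seifert. Hence it is hyperbolic. Extend $\psi$ by the identity and take a base point on the boundary of a cap. By Mostow rigidity, the induced automorphism of $\pi_1N^+$ is conjugation by an orientation-preserving isometry of $\mathbb H^3$. This isometry centralizes the non-elementary group of the cap, so it is trivial. Thus $\psi$ induces the identity on $\pi_1N\le\pi_1N^+$, and Waldhausen's theorem applies.
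\end{proof}

\subsection{The case of a surface}
Let $F$ be a compact connected surface with nonempty boundary. Let $\partial_0F\subset\partial F$ be a disjoint union of circles and closed arcs that meets every boundary circle, and let $P$ consist of one point from each component of $\partial_0F$. Write $\delta\colon\Z^P\to H^1(F,P)$ for the coboundary map. The group $\Lambda=H^1(F,\partial_0F)$ is the subgroup of $H^1(F,P)$ of classes that vanish on $\partial_0F$.

Let $\Mod(F)$ be the mapping class group of $F$ rel $\partial F$. For $k\in\Z$, let $G_k$ be the group of affine transformations
\[
x\longmapsto\psi^*x+kz,\qquad \psi\in\Mod(F),\quad z\in\Lambda,
\]
of $H^1(F,P)$. Define $\mu_k(x)\ge0$ by $\mu_k(x)\Z=k\Z+x(H_1F)$.

\begin{lemma}\label{lem:orbit}
Suppose that $F$ has positive genus and $\partial_0F=\partial F$. Two classes $x$ and $y$ lie in one $G_k$-orbit if and only if
\begin{enumerate}
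\item they agree on every boundary circle;
\item $\mu_k(x)=\mu_k(y)=:\mu$; and
\item $x-y\in\mu H^1(F,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (1) and (2) are clearly necessary. For $c\in H_1(F,P)$ the class $\psi_*c-c$ lies in $H_1F$, so (3) is necessary too. In proving the converse we may assume $\mu>0$.

Let $c_0,\dots,c_n$ be the boundary circles. Let $a_i,b_i$ be standard curves on the handles. For $j\ge1$ let $e_j$ be an arc from the base point of $c_0$ to that of $c_j$, disjoint from the handles. The classes $a_i$, $b_i$, $c_j$, $e_j$ with $j\ge1$ form a basis of $H_1(F,P)$. A Dehn twist about a curve $c$ changes $x(u)$ by $\pm x(c)\,(u\cdot c)$. Let $a^j$ be a band sum of $a_1$ and $c_j$. It has nonzero intersection number only with the basis elements $b_1$ and $e_j$.

Homeomorphisms supported on the union of the handles realize the whole symplectic group. We can therefore make $x$ vanish on all the $a_i,b_i$ other than $a_1$. A twist about $a^j$ followed by the opposite twist about $a_1$ changes $x(b_1)$ by $\pm x(c_j)$, and changes no other value on the $a_i,b_i,c_j$. Adding $k$ times the class dual to $a_1$ changes $x(b_1)$ by $\pm k$. So we can arrange that $x(b_1)=\gcd(k,x(c_1),\dots,x(c_n))$. Using $\mathrm{SL}_2(\Z)$ on the first handle, we reach $x(a_1)=\mu$ and $x(b_1)=0$.

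Put $y$ in the same form. Now $x$ and $y$ agree on $H_1F$, and they are still congruent modulo $\mu$. A twist about $a^j$ changes both $x(e_j)$ and $x(b_1)$ by $\mu\pm x(c_j)$, up to sign. Since $\mu$ divides $x(c_j)$, a power of the twist about $a_1$ restores $x(b_1)=0$. A twist about $c_j$ cancels the term $\pm x(c_j)$ in $x(e_j)$. The net effect is to change $x(e_j)$ by $\pm\mu$ and to leave all other basis values alone. Repeating this move or its inverse takes $x$ to $y$.
\end{proof}

Call a subset of a finitely generated free abelian group \emph{linear} if it is a finite union of cosets of subgroups. Intersections and preimages under affine maps of explicitly given linear sets are computable by integer linear algebra, and emptiness is decidable.

\begin{lemma}\label{lem:linear}
Suppose that $k\neq0$, or $F$ is planar, or $\partial_0F=\partial F$. Given $x,y\in H^1(F,P)$, the set $\{b\in\Z^P: y+\delta b\in G_k\,x\}$ is linear and can be computed.
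\end{lemma}

\begin{proof}
Fix a finite set of Dehn twists generating $\Mod(F)$. Note that $\psi^*x-x\in\Lambda$ for all $\psi$.

If $k\ne0$, the orbit $G_k\,x$ is a union of cosets of $k\Lambda$ inside $x+\Lambda$. It is found by computing one orbit of the generators on the finite set $(x+\Lambda)/k\Lambda$.

If $k=0$ and $F$ is planar, then $\Mod(F)$ acts trivially on $H_1F$. Hence $\psi^*x-x$ vanishes on $H_1F$, and so it is fixed by $\Mod(F)$. It follows that $\psi\mapsto\psi^*x-x$ is a homomorphism. The orbit is a coset of its image, which is spanned by the images of the generators.

In the remaining case Lemma~\ref{lem:orbit} applies. Conditions (1) and (2) for $x$ and $y+\delta b$ do not involve $b$, and condition (3) is linear in $b$.
\end{proof}

\subsection{The general case}
We decompose $X$ and $X'$ by Theorem~\ref{thm:JSJ}(a) in the free problem, and by Theorem~\ref{thm:JSJ}(b) in the marked problem. The fibration restricts the blocks that can occur.

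Let $\tilde L$ be the universal cover of $L$. The boundary components of the universal cover of $X$ that lie over $\partial_+X$ are the sets $V\times\{+\infty\}$, where $V$ is a component of the preimage of $U_+$ in $\tilde L$. The same holds for $\partial_-X$.

\begin{lemma}\label{lem:cross}
Two nonempty connected open subsets of $\tilde L$ that are invariant under the same non-cyclic subgroup of $\pi_1L$ must intersect.
\end{lemma}

\begin{proof}
Give the interior of $L$ a complete hyperbolic metric. The subgroup is non-elementary, so it contains hyperbolic elements $\alpha_1,\alpha_2$ with crossing axes. The $i$th set contains an $\alpha_i$-invariant bi-infinite path, which stays at bounded distance from the axis of $\alpha_i$. These two paths meet.
\end{proof}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item If $\xi$ vanishes on the fiber of a Seifert block, then the block is a solid torus, $T^2\times I$ or $\KI$. In particular, every Seifert block other than $\KI$ has orientable base.
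\item Every $I$-bundle block is a product, with one side in $\partial_+X$ and the other in $\partial_-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be the block. The group $\pi_1N\cap\ker\xi$ is free, and the fiber generates an infinite cyclic normal subgroup of it. So it is cyclic, and $\pi_1N$ is $\Z$, $\Z^2$ or the Klein bottle group. If the base is non-orientable, then the fiber is conjugate to its inverse, so $\xi$ vanishes on it.

(2) Otherwise the whole horizontal boundary of the block lies in one of $\partial_\pm X$, say in $\partial_+X$. Lift the block to the universal cover of $X$. Its two horizontal sides lie in different boundary components, because the frontier annuli are essential or there are none. Both sides are preserved by the group of a horizontal boundary component of the block. The commutator subgroup of this group is non-cyclic and lies in $\pi_1L$. It preserves two different components of the preimage of $U_+$, contrary to Lemma~\ref{lem:cross}.
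\end{proof}

Suppose that in the free problem $X$ is a single $I$-bundle block $S\times I$. The group $\Mod(S)$ is transitive on primitive classes in $H^1(S)$. So the answer is positive exactly when $X'$ is also homeomorphic to $S\times I$. We exclude this case from now on, for both $X$ and $X'$.

We refine the decomposition as follows. If a Seifert block homeomorphic to $\KI$ has annuli in its frontier, cut it along a torus parallel to its boundary. Fiber the resulting $T^2\times I$ so that the annuli are vertical. In every Seifert block other than $\KI$, cut out fibered neighborhoods of the exceptional fibers. All the cutting surfaces are called \emph{walls}. In the marked problem the boundary tori of $X$ also count as walls, and belong to the frontiers of the adjacent blocks.

There are now two sorts of blocks. The \emph{rigid} blocks are the hyperbolic blocks, the blocks of Lemma~\ref{lem:unique}, the copies of $\KI$, and the neighborhoods of exceptional fibers. By Lemma~\ref{lem:blocks}, each remaining block has one of the forms
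\begin{equation}\label{eq:flex}
(N,\fr N)=(F\times I,\ \partial F\times I)\qquad\text{or}\qquad (N,\fr N)=(F\times S^1,\ \partial_0F\times S^1),
\end{equation}
with $F$ and $\partial_0F$ as in the previous subsection. We call these blocks \emph{flexible}. Every admissible homeomorphism is isotopic to one that matches the refined decompositions and preserves the fibers of the flexible Seifert blocks. The \emph{type} of such a homeomorphism consists of the isotopy classes of its restrictions to the walls and to the pairs $(N,\fr N)$ with $N$ rigid.

\begin{lemma}\label{lem:types}
One can compute admissible homeomorphisms $H_1,\dots,H_s$ that represent all types, where possibly $s=0$.
\end{lemma}

\begin{proof}
There are finitely many bijections between the blocks and walls of $X$ and those of $X'$ that respect incidence. Fix one. We first produce a finite list of candidates for the restriction to each rigid block.
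\begin{itemize}
\item For a hyperbolic block, use Theorem~\ref{thm:hyp} and the remark after it.
\item For a block as in Lemma~\ref{lem:unique}, the restriction must agree with $\beta$ on $\partial_1N$, up to isotopy. So there is at most one candidate, and Theorem~\ref{thm:HHM} decides whether it exists.
\item The mapping class group of $\KI$ is finite and explicitly known.
\item A homeomorphism between neighborhoods of exceptional fibers is determined by its restriction to the boundary. There it must match two distinct slopes, the meridian and the fiber.
\end{itemize}
Next we do the same for the walls. There are four isotopy classes of homeomorphisms between two annuli. On a boundary torus the class is that of $\beta$. On a torus adjacent to a rigid block it is determined by the candidate for that block. Every other torus lies between two flexible Seifert blocks. Both fiber slopes must be matched, and they are distinct, which leaves at most four classes.

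For each choice of candidates, check that the choices on the rigid blocks restrict to the choices on their walls. Then use Theorem~\ref{thm:HHM} to decide whether the resulting map on the frontier of each flexible block extends over that block. If all these tests succeed, find the extensions, adjust them by isotopies near the walls, and glue. The type determines the effect on orientation and on the set of boundary components, so it remains only to discard the results that are not admissible.
\end{proof}

Now thicken each wall to a product collar, and regard the collars as additional flexible blocks. They have the forms \eqref{eq:flex} with $F$ an annulus. Both boundary components of a torus collar belong to its frontier. For a flexible block $N$, let $T_N$ be the group of homeomorphisms of $N$ that are the identity on $\fr N$. For a rigid block, let $T_N$ be trivial. The group $T=\prod_NT_N$ acts on $X$.

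If $H$ has the type of $H_i$, then $H_i^{-1}H$ is isotopic to the identity on every wall and on every rigid block. Extending these isotopies across the collars shows that $H_i^{-1}H$ is isotopic to an element of $T$. Conversely, each $H_i\psi$ with $\psi\in T$ is admissible. Thus
\begin{equation}\label{eq:cosets}
\text{up to isotopy, the admissible homeomorphisms are the elements of }\textstyle\bigcup_iH_iT.
\end{equation}

Choose a set $P$ with one point in each frontier component, and put $P_N=P\cap N$. Since $T_N$ fixes the frontier, we may slide the points of $P_N$ along it and assume that they lie in a section $F\times\{*\}$. A class $x\in H^1(F\times I,P_N)$ is then the same as a class $x_F\in H^1(F,P_N)$, and in this case we set $k=0$. A class $x\in H^1(F\times S^1,P_N)$ is a pair $(k,x_F)$, where $k$ is its value on the fiber.

\begin{lemma}\label{lem:action}
For a flexible block $N$, the group $T_N$ preserves $k$. The $T_N$-orbit of $x$ corresponds to the $G_k$-orbit of $x_F$.
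\end{lemma}

\begin{proof}
If $N=F\times I$, an element of $T_N$ restricts to a homeomorphism of $F\times\{0\}$ that fixes the boundary, and every such homeomorphism occurs.

Let $N=F\times S^1$ and $\psi\in T_N$. Then $\psi$ fixes a fiber, so it preserves $k$. Write $\psi(p,1)=(\psi_F(p),u(p))$. The map $u\colon(F,\partial_0F)\to(S^1,1)$ represents a class $z\in\Lambda$. The map $\psi_F$ is a homotopy equivalence, is the identity on $\partial_0F$, and sends each arc of $\partial F-\partial_0F$ into itself. By Nielsen's theorem it is homotopic rel $\partial_0F$ to a homeomorphism fixing $\partial F$. We have
\[
(\psi^*x)_F=\psi_F^*x_F+kz .
\]
Conversely, the maps $(p,\theta)\mapsto(\psi_F(p),u(p)\theta)$ realize all of $G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By \eqref{eq:cosets} we must decide, for each $i$, whether $\psi^*(H_i^*\xi')=\xi$ for some $\psi\in T$. Lift $H_i^*\xi'$ and $\xi$ to classes $x$ and $y$ in $H^1(X,P)$. The equation holds if and only if $\psi^*x=y+\delta b$ for some $b\in\Z^P$.

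Every path between points of $P$ is homotopic to a concatenation of such paths, each contained in one block. Hence a class in $H^1(X,P)$ is determined by its restrictions to the blocks. The factors $T_N$ act independently on these restrictions. So a suitable $\psi$ exists if and only if the sets
\begin{equation}\label{eq:BN}
B_N=\big\{\,b\in\Z^P:\ (y+\delta b)|_N\in T_N\cdot(x|_N)\,\big\}
\end{equation}
have a common element.

Each $B_N$ is a computable linear set. This is clear if $N$ is rigid. If $N$ is flexible and $x$ and $y$ have different values of $k$, then $B_N$ is empty. Otherwise we apply Lemmas~\ref{lem:action} and~\ref{lem:linear}. The hypothesis of the latter holds: for $N=F\times I$ we have $\partial_0F=\partial F$, and for $N=F\times S^1$ with $k=0$ the surface $F$ is planar by Lemma~\ref{lem:blocks}(1). We can therefore decide whether $\bigcap_NB_N$ is empty.
\end{proof}

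\section{From mapping tori to conjugacies}

Cantwell and Conlon \cite{CC94} proved that a depth one foliation is determined up to isotopy by its cohomology class. We need a version that controls the conjugating map near the ends, and we prove it directly.

Let $H\colon M_f\to M_{f'}$ be an orientation-preserving homeomorphism with $H(\partial_\pm M_f)=\partial_\pm M_{f'}$ and $H^*\xi_{f'}=\xi_f$. A lift $\wH$ restricts to homeomorphisms $h_\pm\colon U_\pm\to U'_\pm$ that conjugate $f$ to $f'$. Assume also that on $\partial L\times\R$ we have $\pr\wH(x,t)=h_0(x)$ for a homeomorphism $h_0\colon\partial L\to\partial L'$. This assumption is vacuous when $\partial L=\emptyset$.

\begin{proposition}\label{prop:conj}
There is an orientation-preserving homeomorphism $h\colon L\to L'$ that equals $h_+$ near the attracting ends, $h_-$ near the repelling ends and $h_0$ on $\partial L$, such that $hf$ and $f'h$ are homotopic by a compactly supported homotopy rel $\partial L$.
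\end{proposition}

\begin{proof}
Choose a continuous function $\theta\colon L\to[-\infty,\infty]$ that equals $+\infty$ near the attracting ends and $-\infty$ near the repelling ends, and vanishes outside nesting neighborhoods of the ends. Put $s(x)=(x,\theta(x))\in\wM_f$ and
\[
q=\pr\circ\wH\circ s\colon L\to L'.
\]
This is a homotopy equivalence. It equals $h_\pm$ near the ends and $h_0$ on $\partial L$.

The maps $s\circ f$ and $\tau\circ s$ both project to $f$, so they are joined by a homotopy along the vertical intervals. This homotopy is stationary near the ends. Composing it with $\pr\circ\wH$ gives a homotopy from $qf$ to $f'q$. The latter is compactly supported, and it is stationary on $\partial L$ by our assumption.

Since $h_\pm$ conjugate $f$ to $f'$, they match the ends of $L$ bijectively with those of $L'$, and they send neighborhoods of ends homeomorphically onto neighborhoods of ends. Let $C\subset L$ be a compact set outside which $q$ is an embedding that agrees with $h_\pm$. Choose disjoint neighborhoods of the ends of $L'$, each bounded by one curve, that lie in $q(L-C)$ and miss $q(C)$. Let $K'$ be the compact surface that remains when their interiors are removed from $L'$. Define $K\subset L$ in the same way from their preimages.

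Then $q$ maps $L-K$ homeomorphically onto $L'-K'$. It restricts to a $\pi_1$-injective map $K\to K'$ which is a homeomorphism on the boundary. By Nielsen's theorem, $q|_K$ is homotopic rel $\partial K$ to a homeomorphism. Let $h$ be the resulting homeomorphism of $L$ onto $L'$. It preserves orientation because $h_\pm$ and $h_0$ do.
\end{proof}

For the converse we have to deal with the fact that isotopic end-periodic maps need not agree near the ends.

\begin{proposition}\label{prop:converse}
Suppose that $L$ has no boundary and that $f,f'$ are isotopic end-periodic maps of $L$. Then the free problem has an admissible $H\colon M_f\to M_{f'}$ with $H^*\xi_{f'}=\xi_f$.
\end{proposition}

\begin{proof}
The isotopy identifies $\pi_1M_f$ and $\pi_1M_{f'}$ with one group $\Gamma$, compatibly with the subgroup $\pi_1L$ and with the fibration classes. We show that the two peripheral structures coincide.

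Let $e$ be an attracting end for $f$, of period $p$; repelling ends are treated in the same way. Then $e$ is also attracting for $f'$. Indeed, otherwise $(f')^{-jp}f^{jp}$ would, for large $j$, send a nesting neighborhood $W_e$ deep into itself. The curve $\partial W_e$ and its image would cobound a compact surface of positive genus. They would not be isotopic, although this map is isotopic to the identity.

Let $W$ be a connected neighborhood of $e$ contained in $U_e\cap U'_e$. Let $\tilde W$ be a component of its preimage in $\tilde L$, and $J\le\pi_1L$ the stabilizer of $\tilde W$. The group $\Gamma$ acts on $\tilde L$ by lifts of powers of $f$. Let $V\supset\tilde W$ be the component of the preimage of $U_+$, and let $\Delta\le\Gamma$ be its stabilizer. This is the peripheral subgroup of $M_f$ that corresponds to $e$. We claim that $\Delta$ is generated by the set
\[
\mathcal D=\{\alpha\in\Gamma:\ \alpha J\alpha^{-1}\cap J\text{ is not cyclic}\}.
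\]
If $\alpha\in\mathcal D$, then $V$ and $\alpha V$ intersect by Lemma~\ref{lem:cross}. They are therefore equal, and $\alpha\in\Delta$.

For the other inclusion, take a nesting neighborhood $W_e\subset W$ and a component $\tilde W_e\subset\tilde W$ of its preimage, with stabilizer $J_e\le J$. Choose a lift $\omega\in\Gamma$ of $f^p$ with $\omega\tilde W_e\subset\tilde W_e$. Then $V=\bigcup_j\omega^{-j}\tilde W_e$, so
\[
\Delta\cap\pi_1L=\bigcup_j\omega^{-j}J_e\,\omega^j .
\]
It follows that $\Delta$ is generated by $J_e$ and $\omega$. Clearly $J_e\subset\mathcal D$. Also $\omega\in\mathcal D$, since $\omega J\omega^{-1}\cap J$ contains the non-cyclic group $\omega J_e\omega^{-1}$. This proves the claim.

The set $\mathcal D$ depends only on $\Gamma$ and $J$. Hence $\Delta$ is also the stabilizer of the corresponding set $V'$ for $f'$. By Waldhausen's theorem, the identity of $\Gamma$ is induced by a homeomorphism $H$, and $H^*\xi_{f'}=\xi_f$.

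Consider the $\Gamma$-equivariant lift of $H$ to the universal covers. Distinct boundary components of the universal cover have distinct stabilizers unless the manifold is an $I$-bundle. An $I$-bundle is a product by Lemma~\ref{lem:blocks}, and in that case we may compose $H$ with the reflection of the interval. So we may assume that the lift sends $V$ to $V'$ for every end. In particular, $H(\partial_\pm M_f)=\partial_\pm M_{f'}$.

The induced homeomorphism $U_e\to U'_e$ is homotopic in $L$ to the inclusion. It thus preserves algebraic intersection numbers. Since $U_e$ has positive genus, it preserves orientation, and hence so does $H$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $L$ and $L'$ have no boundary. There is an orientation-preserving homeomorphism $h\colon L\to L'$ with $hfh^{-1}$ isotopic to $f'$ if and only if the free problem has an admissible $H$ with $H^*\xi_{f'}=\xi_f$.
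\end{corollary}

\begin{proof}
Given $h$, the map $h\times\mathrm{id}$ identifies $M_f$ with $M_{hfh^{-1}}$, and Proposition~\ref{prop:converse} applies. Given $H$, use Proposition~\ref{prop:conj} and the fact that properly homotopic homeomorphisms of these surfaces are isotopic \cite{Eps}.
\end{proof}

\section{Stationary ends}

We now turn to $B=B(g,\ell,r)$. Let $f$ represent an element of $B$, with data $\sigma$ and $t_i$. For a cycle $c$ of $\sigma$, put $t_c=\sum_{i\in c}t_i$. The ends in $c$ are attracting if $t_c>0$ and repelling if $t_c<0$. If $t_c=0$, we call the cycle and its ends \emph{stationary}.

\subsection{Truncations and markings}
For each stationary end $i$, choose a neighborhood $E_i$ that consists of all pieces beyond some depth. We require that $f$ be rigid on $E_i$ and on the piece just before it, and that $f(E_i)=E_{\sigma(i)}$. This is possible because $t_c=0$.

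Let $d=(d_c)$ be a vector of non-negative integers indexed by the stationary cycles. For every such cycle $c$ and every $i\in c$, delete from $\Sigma$ all but the first $d_c$ pieces of $E_i$. Call the remaining surface $L(d)$. The map $f$ restricts to an end-periodic map of $L(d)$. Let $M(d)$ be its compactified mapping torus, with fibration class $\xi$.

The manifold $M(d)$ has one boundary torus for each stationary cycle. Increasing $d_c$ by one attaches a copy of $Q\times S^1$ to this torus. The class $\xi$ vanishes on $H_1(Q)$ and takes the value $|c|$ on the suitably oriented circle factor. The parametrization of $\partial Q$ gives standard coordinates on the boundary torus, which are the same for all $d$.

Let $f'$ represent another element of $B$, and use primes for the corresponding objects. A \emph{matching} is a map $\rho$, defined near the ends of $\Sigma$, that sends $(i,m)$ rigidly to $(\nu(i),m+s_i)$ for a permutation $\nu$, and satisfies $\rho f=f'\rho$. The last condition reads
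\[
\nu\sigma=\sigma'\nu,\qquad t_i+s_{\sigma(i)}=s_i+t'_{\nu(i)} .
\]
For a permutation $\nu$ with $\nu\sigma=\sigma'\nu$, these equations are solvable exactly when $t_c=t'_{\nu(c)}$ for all cycles $c$. A solution is then determined by the free choice of one $s_i$ in each cycle.

On a cycle with $t_c\ne0$, a matching induces a homeomorphism between the corresponding components of $\partial_\pm M(d)$ and $\partial_\pm M'(d')$. This homeomorphism depends only on the chosen $s_i$ modulo $t_c$, because composing $\rho$ with $(f')^{|c|}$ adds $t_c$ to $s_i$. On a stationary cycle, exactly one choice of $s_i$ sends the boundary circles of $L(d)$ to those of $L'(d')$. The map $(x,t)\mapsto(\rho(x),t)$ then induces a homeomorphism of boundary tori.

In this way we obtain a finite computable set of \emph{rigid markings}
\[
\beta\colon\partial M(d)\to\partial M'(d').
\]
They are indexed by $\nu$ and the residues of the chosen $s_i$, and this index set does not depend on $d$ or $d'$. We say that $(\beta,d,d')$ is \emph{realized} if the marked problem has an admissible $H$ with $H^*\xi'=\xi$.

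\begin{proposition}\label{prop:houghton}
The classes of $f$ and $f'$ are conjugate in $B$ if and only if some triple $(\beta,d,d')$ is realized. If both classes are pure, they are conjugate in the pure subgroup if and only if some triple with $\nu=\mathrm{id}$ is realized.
\end{proposition}

\begin{proof}
Suppose that $h$ represents an element of $B$ and that $f''=hfh^{-1}$ is isotopic to $f'$. Then $f''$ and $f'$ agree outside a compact set, so $h$ restricts to a matching near the ends. The mapping class group rel boundary of a large compact union of pieces and the core injects into that of $\Sigma$ (see \cite[Theorem 3.18]{FM}). Hence we may take the isotopy to be compactly supported.

For large $d$ we have $h(L(d))=L'(d')$ for some $d'$, and the isotopy is supported in the interior of $L'(d')$. The map $h\times\mathrm{id}$ identifies $M(d)$ with the compactified mapping torus of $f''|_{L'(d')}$. The isotopy identifies the latter with $M'(d')$, by a homeomorphism that is the identity near the boundary. The composition preserves the fibration classes and restricts to a rigid marking.

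Conversely, let $H$ realize $(\beta,d,d')$, where $\beta$ comes from the matching $\rho$. Isotope $H$ so that it equals $\beta$ on the boundary. Over each boundary component, $\wH$ and the map induced by $\rho$ are equivariant lifts of $\beta$. So they differ by a power of $\tau'$. Consequently Proposition~\ref{prop:conj} applies, and on each cycle the maps $h_\pm$ or $h_0$ have the form $(f')^j\rho$, with $j$ depending on the cycle.

The resulting homeomorphism $h\colon L(d)\to L'(d')$ is therefore rigid near the ends. We extend it over the deleted pieces by the rigid maps $(f')^j\rho$. Then $h$ represents an element of $B$. The maps $hf$ and $f'h$ agree on the deleted pieces, and on $L(d)$ they are homotopic rel boundary with compact support. So they are isotopic \cite{Eps}.

If $f$ and $f'$ are pure, then in both directions of the argument $h$ permutes the ends by $\nu$.
\end{proof}

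\subsection{Bounding the depth}
Take the refined decomposition of $M(0)$ for the marked problem, without collars. By the choice of the $E_i$, there is a copy of $Q\times S^1$ next to each boundary torus. By the enclosing property of the JSJ decomposition \cite{Joh}, we may take these copies to be vertical in flexible blocks $F\times S^1$. In particular, these surfaces $F$ have positive genus.

The decomposition of $M(d)$ is obtained by attaching the additional copies of $Q\times S^1$ to the same blocks. Indeed, this changes no fiber slope on any wall. Let $n$ be the largest genus of the base of a flexible block of $M(0)$ or $M'(0)$, and put $n=0$ if there is no such block.

\begin{proposition}\label{prop:depth}
If some triple is realized, then a triple with the same index of $\beta$ and with all $d_c,d'_{c'}\le n$ is realized.
\end{proposition}

\begin{proof}
Among the realized triples with the given index, take one that minimizes $\sum d_c+\sum d'_{c'}$. Let $H$ realize it. We may assume that $H$ matches the decompositions and preserves the fibers of the flexible blocks. Let $N=F\times S^1$ be a flexible block that contains a boundary torus, and let $N'=H(N)=F'\times S^1$.

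We claim that either $d_c=0$ for all cycles $c$ whose tori lie in $N$, or $d'_{c'}=0$ for all cycles $c'$ whose tori lie in $N'$. The claim implies the proposition. In the first case $F$ has genus at most $n$, hence so does $F'$, and so each $d'_{c'}$ belonging to $N'$ is at most $n$. The second case is symmetric.

Suppose that the claim fails, and choose $c$ for $N$ and $c'$ for $N'$ with $d_c,d'_{c'}>0$. The last copy of $Q$ attached for $c$ contains a subsurface $R$ of genus $\ell$ with one boundary circle. Replace $R\times S^1$ by $D^2\times S^1$. This turns $M(d)$ into $M(d^-)$, where $d^-$ is obtained by lowering $d_c$ by one, and it does not affect the standard boundary coordinates. The block $N$ becomes $N^-=F^-\times S^1$, and the other blocks are unchanged. The surface $F^-$ still has positive genus. Since $H^1(F)\to H^1(R)$ is onto, we may choose the product structure on $N$ to extend that of $R\times S^1$. Perform the same operation on $N'$ to get $N'^-\subset M'(d'^-)$.

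Choose a set $P$ with one point on each wall of $M(d)$, and put $P'=H(P)$. Choose lifts $x$ of $\xi$ and $x'$ of $\xi'$, relative to $P$ and $P'$, with $H^*x'=x$. These classes vanish on the deleted handles. So they descend to relative lifts $x^-$ and $x'^-$ of the fibration classes of $M(d^-)$ and $M'(d'^-)$.

Orient the fibers so that $\xi$ and $\xi'$ take the same value $k>0$ on them. After an isotopy we can write
\[
H(p,\theta)=(\varphi(p),u(p)\theta)\qquad\text{on }N,
\]
where $\varphi\colon F\to F'$ is an orientation-preserving homeomorphism and $u\colon F\to S^1$. The surfaces $F^-$ and $F'^-$ have the same genus, so $\varphi|_{\partial F}$ extends to a homeomorphism $F^-\to F'^-$. The map $u|_{\partial F}$ has total degree zero, so it extends over $F^-$. We obtain a homeomorphism $H^-\colon N^-\to N'^-$ with the same boundary values as $H|_N$.

Put $y=(H^-)^*(x'^-|_{N'^-})$. We verify the conditions of Lemma~\ref{lem:orbit} for $y$ and $x^-|_{N^-}$.
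\begin{enumerate}
\item The two classes agree on $\partial N^-$, because $H^-=H$ there.
\item Deleting the handles does not change the set of values taken on loops. Hence
\[
x^-(H_1N^-)=x(H_1N)=x'(H_1N')=y(H_1N^-).
\]
Call this group $\mu\Z$.
\item The class $x'|_{N'}$ vanishes on loops modulo $\mu$. So it is congruent modulo $\mu$ to $\delta b'$, for some function $b'$ on the base points of $N'$. The same congruence holds for $x'^-|_{N'^-}$. Therefore $y$ and $x^-|_{N^-}$ are both congruent to $\delta(b'\circ H)$.
\end{enumerate}
By Lemmas~\ref{lem:orbit} and~\ref{lem:action}, there is a homeomorphism $\psi$ of $N^-$ that fixes $\partial N^-$ and satisfies $\psi^*y=x^-|_{N^-}$.

Now use $H^-\psi$ on $N^-$ and $H$ on all other blocks. This defines a homeomorphism $M(d^-)\to M'(d'^-)$. It pulls $x'^-$ back to $x^-$, since it does so on every block. On the boundary it is isotopic to the rigid marking with the given index. This contradicts minimality and proves the claim.
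\end{proof}

\section{Checking conjugacy}

We can now assemble the algorithm for Theorem~\ref{thm:houghton}. Its input is a pair of elements $f,f'$ of $B(g,\ell,r)$.

\medskip
\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Read off $\sigma,t_i$ and $\sigma',t'_i$, and find the stationary cycles.
\item Construct $M(0)$ and $M'(0)$, decompose them (Theorem~\ref{thm:JSJ}), and compute the bound $n$ of Proposition~\ref{prop:depth}.
\item List the triples $(\beta,d,d')$ in which $\beta$ is a rigid marking and all $d_c,d'_{c'}\le n$. For the pure subgroup, keep only those with $\nu=\mathrm{id}$.
\item For each triple in the list:
\begin{enumerate}
\item compute the admissible homeomorphisms $H_1,\dots,H_s$ (Lemma~\ref{lem:types});
\item for each $H_i$, compute the linear sets $B_N$ of \eqref{eq:BN};
\item if these sets have a common element for some $i$, output \textbf{conjugate} and stop.
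\end{enumerate}
\item Output \textbf{not conjugate}.
\end{enumerate}

Each step is finite. By the proof of Theorem~\ref{thm:key}, step (4) succeeds exactly when one of the listed triples is realized. By Propositions~\ref{prop:depth} and~\ref{prop:houghton}, this happens exactly when $f$ and $f'$ are conjugate. In that case a conjugating element can be found by enumeration. This proves Theorem~\ref{thm:houghton}.

For two end-periodic maps of surfaces without boundary, we instead construct $M_f$ and $M_{f'}$ and run the algorithm of Theorem~\ref{thm:key} once, for the free problem. Its answer is correct by Corollary~\ref{cor:criterion}, which proves Theorem~\ref{thm:ep}.

\end{document}
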